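\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathptmx,microtype}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\br}{\mathrm{br}}

\title{\bfseries A Kesten--Stigum Theorem for Unimodular Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number $Z_n$ of vertices at distance $n$ from the root of a unimodular random tree need not have an exponential growth rate. Ab\'ert, Fr\k{a}czyk and Hayes showed that $Z_n^{1/n}$ does converge if the degrees are at most $q+1$ and the upper growth rate $\gamma$ exceeds $\sqrt q$. Under the same hypothesis, we prove that $Z_n/\gamma^n$ converges almost surely along even and along odd radii, and that $\gamma$ is the branching number of the tree. We also treat trees with no degree bound. If $Z_n/\gamma^n$ is bounded in $L^2$ for some $\gamma>1$ and its mean is bounded below, then $\gamma$ is the branching number, and $Z_n/\gamma^n$ converges along residue classes to positive limits. The convergence is almost sure under an $L^{2+\epsilon}$ bound. Neither the threshold $\sqrt q$ nor the exponent $2$ can be lowered.

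Two tools replace the branching property. For bounded degrees, we show that the branching number controls the sign of the Bethe--Hessian, viewed as an operator on the space of rooted trees. For general degrees, we construct a stationary nonbacktracking chain on the $2$-core and prove a maximal inequality for it by reflecting paths at branch points.
\end{abstract}

\section{Introduction}

The growth of a supercritical Galton--Watson tree is described by two classical theorems. Let $Z_n$ be the size of the $n$th generation and let $\gamma>1$ be the mean number of offspring. Kesten and Stigum proved that, under an $L\log L$ condition, $Z_n/\gamma^n$ converges to a limit that is positive whenever the tree is infinite \cite{KS}. Lyons proved that $\gamma$ is also the branching number of the tree, so that the critical probability for percolation is $1/\gamma$ \cite{Lyons}. Both proofs depend on the independence of different branches.

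Local limits of general graphs of large girth have no such independence. What they retain is unimodularity, the property that the root behaves like a uniformly chosen vertex \cite{AL}. Clusters of invariant percolations on regular trees have the same property. In 2011, Kaimanovich asked whether every unimodular random graph has an exponential growth rate (see \cite{AFH}). Tim\'ar found a one-ended tree that does not \cite{Timar}, and Mester and Tim\'ar found graphs with upper growth as large as possible and lower growth $1$ \cite{MT}.

The closest positive result is due to Ab\'ert, Fr\k{a}czyk and Hayes \cite{AFH}. They proved that a unimodular tree with degrees at most $q+1$ has a growth rate as soon as its upper growth rate exceeds $\sqrt q$. Their method determines the size of a ball up to a factor $\re^{o(n)}$. To our knowledge, it was not known whether either of the two classical theorems holds in this regime, or under a moment hypothesis outside it. We settle both refinements of Kaimanovich's question in Theorems~\ref{thm:bounded} and~\ref{thm:moment}.

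The first of these theorems is proved with the following operator.

\begin{definition}[Bethe--Hessian]
Let $(T,o)$ be a unimodular random tree of bounded degree with law $\mu$. For $f\in L^2(\mu)$, write $f(x)$ for $f(T,x)$, and set $Af(o)=\sum_{x\sim o}f(x)$ and $Df(o)=\deg(o)f(o)$. The \emph{Bethe--Hessian} of $\mu$ at $t\in\mathbb R$ is the self-adjoint operator
\[
    H(t)=t^2I-tA+(D-I)\qquad\text{on }L^2(\mu).
\]
\end{definition}

On a finite graph, this matrix appears in the Ihara--Bass formula \cite{Bass} and in spectral clustering \cite{SKZ}. Here a vector is a rule that assigns a number to each vertex, and the quadratic form is an expectation. We show that $H(t)$ has no negative direction when $t$ exceeds the branching number. We then complete $T$ to a regular tree, which turns sums over spheres into polynomials of a single self-adjoint operator. This completion underlies the cogrowth formulas of \cite{Grig,AFH} and the tree extension of \cite{HMMP}. Above $\sqrt q$ the polynomials are close to pure powers, and an argument of Stein \cite{Stein} gives almost sure convergence.

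Without a degree bound there is no such completion. Instead, we build a positive eigenfunction of the nonbacktracking operator, which plays the role of a Patterson--Sullivan density \cite{Sullivan}. It defines a stationary Markov chain on the $2$-core and decays geometrically along the pendant trees, as in the $2$-core reduction of Dong and McKenzie \cite{DM}. For this chain we adapt Bufetov's proof \cite{Bufetov} of the Nevo--Stein ergodic theorem for free groups \cite{NS}, in which a path is reflected at its midpoint.

Two difficulties arise that are absent from the regular tree. A path can be reflected only where it has a substantial side branch, and its midpoint may be far from any such place. In addition, many vertices of a sphere may carry almost no weight under the eigenfunction. In both situations the eigenfunction must change exponentially along a long stretch of the path, and the moment hypothesis makes this unlikely.

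\section{Main results}

\subsection{Unimodular trees}

All trees are infinite and locally finite, and may carry marks. A random rooted tree $(T,o)$ is \emph{unimodular} if it satisfies the mass transport principle
\[
    \bE\sum_xF(T,o,x)=\bE\sum_xF(T,x,o)
\]
for every nonnegative measurable function $F$ of doubly rooted isomorphism classes. It is \emph{ergodic} if every event that does not depend on the position of the root has probability $0$ or $1$. Every unimodular law is a mixture of ergodic ones, and a property that holds almost surely at the root holds almost surely at every vertex \cite{AL}. We write
\[
    A_nf(o)=\sum_{\dist(o,x)=n}f(x),\qquad Z_n=A_n1(o).
\]
The \emph{$2$-core} $T^{(2)}$ is the union of the bi-infinite simple paths of $T$.

\subsection{Growth and branching number}

The \emph{branching number} $\br(T)$ is the supremum of those $t\geq1$ for which there is a nonzero flow from $o$ to infinity carrying at most $t^{-k}$ through each edge at distance $k$ from $o$. It does not depend on $o$, and
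\begin{equation}\label{eq:br-gr}
    \br(T)\leq\liminf_{n\to\infty}Z_n^{1/n}.
\end{equation}
The critical probability of Bernoulli percolation on $T$ is $1/\br(T)$ \cite{Lyons}.

The inequality \eqref{eq:br-gr} can be strict for unimodular trees. Given integers $b_k\geq2$, the \emph{canopy tree} has levels $0,1,2,\dots$. Each vertex has one parent on the next level, and each vertex on level $k\geq1$ has $b_k$ children. It is unimodular and ergodic when the root lies on level $k$ with probability proportional to $1/N_k$, where $N_k=b_1\cdots b_k$. It has one end, so its branching number is $1$. If $b_k=q$ for all $k$, its growth rate is $\sqrt q$.

\subsection{Our results}

\begin{theorem}\label{thm:bounded}
Let $(T,o)$ be an ergodic unimodular tree with degrees at most $q+1$, where $q\geq2$. Suppose that the almost sure constant $\gamma=\limsup_nZ_n^{1/n}$ exceeds $\sqrt q$. Then the following hold.
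\begin{enumerate}
\item $\br(T)=\gamma$ almost surely.
\item For every $f\in L^2(\mu)$, the sequence $\gamma^{-n}A_nf$ converges almost surely and in $L^2$ along even $n$ and along odd $n$.
\item The two limits of $Z_n/\gamma^n$ are almost surely positive if $\ker H(\gamma)\neq0$, and almost surely zero otherwise.
\end{enumerate}
\end{theorem}

The canopy tree shows that the first conclusion fails at $\gamma=\sqrt q$. Zero limits do occur (Remark~\ref{rem:null}). They cannot occur for a factor of i.i.d., that is, a percolation obtained from independent uniform vertex labels by a measurable equivariant rule.

\begin{corollary}\label{cor:fiid}
Consider a factor of i.i.d.\ bond percolation on the $(q+1)$-regular tree. Almost surely, in every cluster whose upper growth rate $\gamma$ exceeds $\sqrt q$, the sequence $Z_n/\gamma^n$ has finite positive limits along even and along odd $n$.
\end{corollary}

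Our second theorem replaces the degree bound by the moment estimates that one would check for a Galton--Watson tree.

\begin{theorem}\label{thm:moment}
Let $(T,o)$ be an ergodic unimodular tree. Suppose that, for some $\gamma>1$ and $2\leq p<\infty$,
\begin{equation}\label{eq:hyp}
    \inf_n\frac{\bE Z_n}{\gamma^n}>0,\qquad
    \sup_n\bE\Bigl[\Bigl(\frac{Z_n}{\gamma^n}\Bigr)^p\Bigr]<\infty.
\end{equation}
Then almost surely $\br(T)=\lim_nZ_n^{1/n}=\gamma$, and $T^{(2)}$ has vertices of degree at least $3$. Let $K$ be twice the greatest common divisor of the distances between such vertices. For every bounded measurable $f$, the following hold.
\begin{enumerate}
\item The sequence $\gamma^{-n}A_nf$ converges in $L^1$ along each residue class modulo $K$. If $p>2$, it also converges almost surely along each class.
\item The average of the $K$ limits is $c\,w(o)\,\bE[wf]$, where the constant $c>0$ and the positive integrable function $w$ do not depend on $f$.
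\item All $K$ limits of $Z_n/\gamma^n$ are almost surely positive.
\end{enumerate}
\end{theorem}

\begin{remark}
Under either theorem, percolation on $T$ has critical probability $1/\gamma$, and below this value the expected cluster size is finite, even after averaging over $T$. This sharpness fails for general unimodular graphs \cite{BPT}. For a marked regular tree, Theorem~\ref{thm:bounded}(2) is the $L^2$ case of the convergence theorem of \cite{NS}. Theorem~\ref{thm:moment} gives such a theorem, for bounded functions, for every ergodic unimodular marking of an infinite supercritical unimodular Galton--Watson tree whose offspring law has $2+\epsilon$ moments.
\end{remark}

\begin{remark}
Theorem~\ref{thm:moment} is false for every $p<2$ (Remark~\ref{rem:sharp}). In particular, a uniform $L\log L$ bound does not suffice without independence. We do not know whether the convergence is always almost sure at $p=2$.
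\end{remark}

\section{Upper bounds from the Bethe--Hessian}

In this section and the next, $T$ is unimodular with degrees at most $q+1$. We do not assume ergodicity unless it is stated. The nonbacktracking operator acts on functions of directed edges by
\[
    Bu(x,y)=\sum_{z\sim y,\ z\neq x}u(y,z).
\]
We call the edges $(y,z)$ in this sum the \emph{successors} of $(x,y)$.

\begin{lemma}\label{lem:positive}
If $\br(T)<t$ almost surely, then $H(t)\succeq0$.
\end{lemma}

\begin{proof}
Note that $t>1$. Set $u_0=1$ and $u_{k+1}=\min\{1,Bu_k/t\}$. These functions decrease to a limit $u\leq1$ with $Bu\geq tu$. Suppose that $u(e)>0$. Send the amount $u(e)$ through $e$, and at every vertex divide the incoming flow among the successors in proportion to $u$. By induction, an edge $e'$ lying $k$ steps beyond $e$ carries at most $t^{-k}u(e')\leq t^{-k}$. This contradicts $\br(T)<t$. Hence $u=0$, and the sets
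\[
    V_k=\{x:u_k(x,y)<1\text{ for all }y\sim x\}
\]
increase to the whole vertex set. It is therefore enough to prove $\langle f,H(t)f\rangle\geq0$ for real $f$ supported on some $V_k$.

Put $U(x)=\sum_{y\sim x}u_k(x,y)$, which is positive because $T$ is infinite, and put $a_{xy}=u_k(x,y)/U(x)$. For adjacent $x,y\in V_k$,
\[
    t\,u_k(x,y)\geq t\,u_{k+1}(x,y)=U(y)-u_k(y,x).
\]
Multiplying by the same inequality for $(y,x)$ gives $t^2a_{xy}a_{yx}\geq(1-a_{xy})(1-a_{yx})$. For $c_{xy}=1+(t^2-1)a_{xy}$, this says that $c_{xy}c_{yx}\geq t^2$. Also, $\sum_{y\sim x}c_{xy}=t^2-1+\deg(x)$. By mass transport,
\[
    \langle f,H(t)f\rangle
    =\frac12\,\bE\sum_{y\sim o}\Bigl(c_{oy}f(o)^2+c_{yo}f(y)^2-2tf(o)f(y)\Bigr),
\]
and every term is nonnegative.
\end{proof}

We now attach $q+1-\deg(x)$ infinite $q$-ary trees to each vertex $x$, and consider functions that depend only on $x$ and on the depth in these trees. Formally, let $\mathcal H$ be the space of square-summable sequences $g=(g_0,g_1,\dots)$ in $L^2(\mu)$, let $v=\sqrt{q+1-\deg(o)}$, and define
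\[
    (\bA g)_0=Ag_0+vg_1,\qquad
    (\bA g)_1=vg_0+\sqrt q\,g_2,\qquad
    (\bA g)_k=\sqrt q\,(g_{k-1}+g_{k+1})\quad(k\geq2).
\]
The operator $\bA$ is bounded and self-adjoint, and it preserves nonnegative functions. Let $Jf=(f,0,0,\dots)$, and define polynomials $p_n$ by
\[
    \sum_{n\geq0}p_n(\lambda)t^{-n}=\frac{t^2-1}{t^2-\lambda t+q}.
\]

\begin{proposition}\label{prop:completion}
We have $A_n=J^*p_n(\bA)J$ for all $n$. If $t>\sqrt q$ and $H(t)\succeq0$, then
\[
    \|\bA\|\leq t+\frac qt,\qquad \bE Z_n\leq2(n+1)t^n,\qquad
    \limsup_nZ_n^{1/n}\leq t\quad\text{almost surely},
\]
and $J^*$ maps $\ker(t+q/t-\bA)$ bijectively onto $\ker H(t)$.
\end{proposition}

\begin{proof}
Let $t>\sqrt q$ and $\lambda=t+q/t$. The block of $\lambda-\bA$ on the coordinates $k\geq1$ is positive and invertible, since $\lambda>2\sqrt q$. The first column of its inverse is $(q^{(k-1)/2}t^{-k})_{k\geq1}$. The Schur complement of this block is therefore
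\begin{equation}\label{eq:schur}
    \lambda-A-\frac{v^2}t=\frac{H(t)}t.
\end{equation}
In particular, $J^*(\lambda-\bA)^{-1}J=tH(t)^{-1}$ for large $t$. Counting paths gives $A^2=A_2+D$ and $AA_n=A_{n+1}+(D-I)A_{n-1}$ for $n\geq2$, so that
\[
    H(t)\sum_{n\geq0}t^{-n}A_n=(t^2-1)I
\]
for large $t$. Comparing coefficients proves the formula for $A_n$.

If $H(t)\succeq0$, then \eqref{eq:schur} gives $\bA\preceq\lambda$ and the statement about kernels. The norm bound follows from $|\langle g,\bA g\rangle|\leq\langle|g|,\bA|g|\rangle$. For $|\xi|\leq\lambda$, the roots $s,s'$ of $s^2-\xi s+q$ have modulus at most $t$, and
\begin{equation}\label{eq:pn}
    p_n(\xi)=\sum_{i=0}^ns^i(s')^{n-i}-\sum_{i=0}^{n-2}s^i(s')^{n-2-i},
    \qquad |p_n(\xi)|\leq2(n+1)t^n.
\end{equation}
This bounds $\bE Z_n=\langle1,A_n1\rangle$. Markov's inequality and the Borel--Cantelli lemma give the almost sure bound.
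\end{proof}

\section{Convergence above the threshold}

We use the following theorem of Stein \cite{Stein}, and recall its short proof.

\begin{lemma}\label{lem:stein}
Let $Q$ be a self-adjoint contraction on the $L^2$ space of a $\sigma$-finite measure, and suppose that $Q$ preserves nonnegative functions. Then $Q^{2k}g$ converges almost everywhere for every $g\in L^2$.
\end{lemma}

\begin{proof}
Let $\Delta_k=Q^{2k}g-Q^{2k-2}g$. The spectral theorem gives $\sum_kk\|\Delta_k\|^2\leq\|g\|^2$, so $\sum_kk|\Delta_k|^2$ is finite almost everywhere. By Cauchy--Schwarz,
\[
    Q^{2N}g-\frac1N\sum_{k<N}Q^{2k}g=\frac1N\sum_{k=1}^Nk\Delta_k\longrightarrow0
\]
almost everywhere. The averages on the left converge almost everywhere by Akcoglu's ergodic theorem for positive contractions of $L^2$ \cite{Akcoglu}.
\end{proof}

\begin{proposition}\label{prop:parity}
Suppose that $\beta>\sqrt q$ and $H(\beta)\succeq0$. For $f\in L^2(\mu)$, the sequence $\beta^{-n}A_nf$ converges almost surely and in $L^2$ along each parity. Both limits of $Z_n/\beta^n$ vanish almost surely if and only if $\ker H(\beta)=0$.
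\end{proposition}

\begin{proof}
Set
\[
    \rho=\beta+\frac q\beta,\qquad
    \kappa=\frac{\beta^2+q}{\beta^2-q},\qquad
    c(s)=\frac{s^2-1}{s^2-q}.
\]
Choose integers $k_n\equiv n\pmod2$ with $|k_n-\kappa n|\leq1$. We claim that
\begin{equation}\label{eq:power}
    \sup_{|\lambda|\leq\rho}\bigl|\beta^{-n}p_n(\lambda)-c(\beta)(\lambda/\rho)^{k_n}\bigr|\leq\frac Cn.
\end{equation}
Both terms have the parity of $n$, so we may take $\lambda\geq0$. Fix a small $x_0>0$. For $\lambda\leq\rho\re^{-x_0}$, both terms are exponentially small in $n$ by \eqref{eq:pn}. For $\lambda=\rho\re^{-x}$ with $0\leq x\leq x_0$, the roots in \eqref{eq:pn} are real, with $s'<\sqrt q<s$. Summing the geometric series gives, for $n\geq2$,
\[
    p_n(\lambda)=c(s)s^n+c(s')(s')^n,\qquad
    s=\beta\re^{-\kappa x+O(x^2)},\qquad c(s)=c(\beta)+O(x).
\]
The term involving $s'$ is exponentially smaller than $\beta^n$. The remaining difference is at most $C(x+nx^2)\re^{-\kappa nx/2}=O(1/n)$. This proves \eqref{eq:power}.

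Let $Q=\bA/\rho$. By Proposition~\ref{prop:completion} and \eqref{eq:power},
\[
    \sum_n\bigl\|\beta^{-n}A_nf-c(\beta)J^*Q^{k_n}Jf\bigr\|^2<\infty,
\]
so the difference tends to zero almost surely and in $L^2$. Lemma~\ref{lem:stein} and the spectral theorem now give convergence along each parity to
\[
    c(\beta)J^*\bigl(\Pi_++(-1)^n\Pi_-\bigr)Jf,
\]
where $\Pi_\pm$ is the orthogonal projection onto $\ker(Q\mp I)$.

If $Qg=\pm g$, then $\langle|g|,Q|g|\rangle\geq\|g\|^2$, and hence $Q|g|=|g|$. Thus $\ker H(\beta)=0$ forces $\Pi_+=\Pi_-=0$. If instead $\ker H(\beta)\neq0$, then $Q$ fixes some $g\geq0$ with $g_0\neq0$. In that case $\Pi_+J1\neq0$, and the sum of the two limits of $Z_n/\beta^n$ has expectation $2c(\beta)\|\Pi_+J1\|^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By ergodicity, $\br(T)$ is almost surely constant. Lemma~\ref{lem:positive} and Proposition~\ref{prop:completion} give $\gamma\leq\max\{\br(T),\sqrt q\}$. Together with \eqref{eq:br-gr}, this shows that $\br(T)=\gamma$. Letting $t\downarrow\gamma$ in Lemma~\ref{lem:positive} gives $H(\gamma)\succeq0$, so Proposition~\ref{prop:parity} applies with $\beta=\gamma$.

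Since $Z_{n+1}\leq qZ_n$ for $n\geq1$, one limit of $Z_n/\gamma^n$ vanishes exactly when the other does. Since $A_n1(x)\leq Z_{n-1}+Z_{n+1}$ for $x\sim o$, this event does not depend on the root. It therefore has probability $0$ or $1$.
\end{proof}

The corollary follows by extending test vectors from each cluster to the ambient tree, as is done for subgraphs of finite expanders in \cite{HMMP}.

\begin{proof}[Proof of Corollary~\ref{cor:fiid}]
Mark each vertex with the labelled ambient tree as seen from it. The cluster of $o$ is then unimodular, and Theorem~\ref{thm:bounded} applies to those of its ergodic components with $\gamma>\sqrt q$. Let $\Omega$ be the event that $\gamma>\sqrt q$ and $Z_n/\gamma^n\to0$. Suppose that $\bP(\Omega)>0$, and let $\beta$ be the essential supremum of $\gamma$ on $\Omega$.

By Lemma~\ref{lem:positive}, $H(\beta)\succeq0$ on $L^2(\Omega)$. The bottom of its spectrum is $0$, since otherwise $H(t)\succeq0$ for some $t\in(\sqrt q,\beta)$, contrary to Proposition~\ref{prop:completion}. Take a sequence of unit vectors $f$ supported on $\Omega$ with $\langle f,H(\beta)f\rangle\to0$. Passing to absolute values, we may assume that $f\geq0$.

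For a cluster $\mathcal C$ and a vertex $x$ of the ambient tree, put $f_{\mathcal C}(x)=\beta^{-\dist(x,y)}f(y)$, where $y$ is the vertex of $\mathcal C$ nearest to $x$. Let $F=(\sum_{\mathcal C}f_{\mathcal C}^2)^{1/2}$. Then
\begin{equation}\label{eq:F}
    f(o)^2\leq F(o)^2\leq\sum_y\beta^{-2\dist(o,y)}f(y)^2,
\end{equation}
so $1\leq\|F\|<\infty$. Let $\widehat A$ be the ambient adjacency operator and $\rho=\beta+q/\beta$. The function $(\rho-\widehat A)f_{\mathcal C}$ equals $H(\beta)f/\beta$ on $\mathcal C$ and vanishes elsewhere. By Cauchy--Schwarz in the index $\mathcal C$,
\[
    \langle F,(\rho-\widehat A)F\rangle\leq\beta^{-1}\langle f,H(\beta)f\rangle=o(1).
\]
On square-integrable factors of i.i.d.\ with mean zero, $\widehat A$ has norm $2\sqrt q$ \cite{BSV}. Hence $(q+1)(\bE F)^2\geq\rho-2\sqrt q-o(1)$.

Splitting the sum in \eqref{eq:F} at distance $R$ gives $\bE F\leq C_R\,\bE f+C(\sqrt q/\beta)^R$. Taking $R$ large, we see that $\bE f$ stays bounded away from zero. Since $H(\beta)f\to0$, a weak limit point of the sequence is a nonzero element of $\ker H(\beta)$. By Proposition~\ref{prop:parity}, $Z_n/\beta^n$ has a positive limit point on a subset of $\Omega$ of positive probability. On that subset $\gamma=\beta$, which contradicts the definition of $\Omega$.
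\end{proof}

\begin{remark}\label{rem:null}
The limits can vanish for other unimodular trees. Consider the tree in which a vertex of level $i\geq0$ has one neighbor of level $i$, one of level $i+1$, and, if $i\geq1$, two of level $i-1$. It is unimodular and ergodic when the root has level $i$ with probability $2^{-i-1}$, and $q=3$. An element of $L^2(\mu)$ has the form $f(i)=2^{(i+1)/2}u_i$ with $u\in\ell^2$, and
\[
    \frac{\langle f,H(t)f\rangle}t
    =\Bigl(t+\frac3t-1-2\sqrt2\Bigr)\sum_iu_i^2
    +\sqrt2\sum_i(u_{i+1}-u_i)^2+\Bigl(\sqrt2-\frac2t\Bigr)u_0^2.
\]
Let $\gamma\approx2.73$ be the larger solution of $t+3/t=1+2\sqrt2$. The form takes negative values for $\sqrt3<t<\gamma$, and at $t=\gamma$ it is positive on every nonzero vector. By Lemma~\ref{lem:positive} and Proposition~\ref{prop:completion}, the growth rate is $\gamma$. By Theorem~\ref{thm:bounded}, $Z_n/\gamma^n\to0$.
\end{remark}

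\section{The $2$-core and its Markov chain}

From now on we assume the hypotheses of Theorem~\ref{thm:moment}. Constants may depend on the law of $T$.

Let $X$ be the space of trees with a distinguished directed edge. It carries the finite measure $m$ defined by $\int u\,dm=\bE\sum_{y\sim o}u(o,y)$. Write $\bar e$ for the reversal of $e$, and $\bar u(e)=u(\bar e)$. A \emph{path} is a sequence of directed edges, each a successor of the previous one. Summing over the paths $(e_0,\dots,e_n)$ and integrating $e_0$ against $m$ defines a measure on paths, which by mass transport is invariant under reversal. In particular,
\begin{equation}\label{eq:adjoint}
    \int u\,B^nu'\,dm=\int\overline{u'}\,B^n\bar u\,dm.
\end{equation}
Let $g_n=\gamma^{-n}B^n1$. Since $\sum_{y\sim o}B^n1(o,y)=Z_{n+1}$, the hypothesis \eqref{eq:hyp} gives
\begin{equation}\label{eq:gn}
    \inf_n\int g_n\,dm>0,\qquad\sup_n\|g_n\|_{L^p(m)}<\infty.
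\end{equation}

\begin{lemma}
There is a nonnegative $h\in L^p(m)$ with $Bh=\gamma h$ and $\int h\,dm=1$.
\end{lemma}

\begin{proof}
Let $h$ be a weak limit point in $L^p(m)$ of $h_N=N^{-1}\sum_{n<N}g_n$. It is nonnegative and has positive integral. We have $Bh_N-\gamma h_N=\gamma(g_N-g_0)/N\to0$. If $u$ is bounded, then $|B\bar u|\leq\gamma\|u\|_\infty g_1\in L^2(m)$. Thus \eqref{eq:adjoint} allows us to pass to the limit in $\int u\,Bh_N\,dm$, and we obtain $Bh=\gamma h$. Finally, rescale $h$.
\end{proof}

Put $w(x)=\sum_{y\sim x}h(x,y)$. The eigenvalue equation reads
\begin{equation}\label{eq:w}
    w(x)=h(x,y)+\gamma h(y,x),
    \qquad\text{and hence}\qquad
    w(y)=\frac{w(x)}\gamma+\Bigl(\gamma-\frac1\gamma\Bigr)h(x,y).
\end{equation}
So the values of $w$ at adjacent vertices differ by a factor of at most $\gamma$. By ergodicity, $w>0$ almost surely.

On $\{h>0\}$, let $(e_k)_{k\geq0}$ be the Markov chain that moves from $e$ to a successor $e'$ with probability $h(e')/(\gamma h(e))$. Its transition operator is $P\phi=B(h\phi)/(\gamma h)$. Started at $e_0$, it follows a given path $(e_0,\dots,e_k)$ with probability $\gamma^{-k}h(e_k)/h(e_0)$. For any path, define
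\[
    \tau=\min\bigl\{k\geq0:\bar h(e_k)\geq(k+1)^{-2}h(e_k)\bigr\}.
\]
The next estimate will show that $h$ is not concentrated on a single end. We use it again in Section~\ref{sec:final} to count the vertices where $h$ is small.

\begin{lemma}\label{lem:entry}
If the chain is started from $\nu=h\,m$, then $\bP_\nu(\tau>\ell)\leq C\sqrt{(\log\ell)/\ell}$ for all $\ell\geq2$.
\end{lemma}

\begin{proof}
By \eqref{eq:w} at the common vertex of $e_{k-1}$ and $e_k$,
\[
    h(e_k)\leq\gamma h(e_{k-1})\leq h(e_k)+\gamma\bar h(e_k).
\]
Let $c_0=\prod_{k\geq1}(1+\gamma(k+1)^{-2})^{-1}>0$. On $\{\tau>\ell\}$, it follows that
\[
    c_0\gamma^kh(e_0)\leq h(e_k)\leq\gamma^kh(e_0)\qquad(1\leq k\leq\ell).
\]
The probability that $h(e_0)\notin[1/\ell,\ell]$ is at most $(m(X)+\|h\|_2^2)/\ell$. Set $E_k=\{c_0\gamma^k/\ell\leq h\leq\ell\gamma^k\}$. By \eqref{eq:adjoint}, the law of $e_k$ is $h\bar g_k\,m$. So \eqref{eq:gn} and Cauchy--Schwarz give, for every $1\leq k\leq\ell$,
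\[
    \bP_\nu(\tau>\ell)\leq\frac C\ell+\int_{E_k}h\bar g_k\,dm
    \leq\frac C\ell+C\Bigl(\int_{E_k}h^2\,dm\Bigr)^{1/2}.
\]
Each point of $X$ lies in $O(\log\ell)$ of the sets $E_k$. Hence the last integral is $O((\log\ell)/\ell)$ for some $k\leq\ell$.
\end{proof}

In particular, $\tau$ is almost surely finite, and both $h$ and $\bar h$ are positive at $e_\tau$. Therefore $z=\int h\bar h\,dm$ is positive, and we may define the probability measure
\[
    \pi=z^{-1}h\bar h\,m\qquad\text{on}\qquad X_0=\{h\bar h>0\}.
\]
If $\bar h(e)>0$, then $\bar h>0$ on all successors of $e$, so the chain never leaves $X_0$. By \eqref{eq:adjoint}, the measure $\pi$ is stationary and invariant under reversal, and the adjoint of $P$ in $L^2(\pi)$ is
\begin{equation}\label{eq:Pstar}
    P^*\phi=\overline{P\bar\phi}.
\end{equation}

\begin{lemma}\label{lem:core}
Almost surely, the following hold.
\begin{enumerate}
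\item The edges with $h\bar h>0$ are exactly the edges of $T^{(2)}$, and the trees attached to $T^{(2)}$ are finite.
\item $T^{(2)}$ has infinitely many vertices of degree at least $3$.
\item $\br(T)=\lim_nZ_n^{1/n}=\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h(e)>0$ exactly when $h$ is positive on some successor of $e$. Hence the edges with $h\bar h>0$ form a connected union of bi-infinite paths, which is nonempty by ergodicity. Let every vertex send unit mass to the nearest vertex of this subtree. Each vertex receives finite mass, so the attached trees are finite. This proves (1).

If $T^{(2)}$ were a line, the stationary chain would satisfy $h(e_k)=\gamma^kh(e_0)$, which is impossible. So $T^{(2)}$ has a vertex of degree at least $3$. By mass transport, an equivariantly defined nonempty set of vertices of an infinite tree is infinite. This proves (2).

Write $e_k=(x_k,x_{k+1})$ for the stationary chain. The sequence $\log w(x_k)$ is stationary and has bounded increments. By Birkhoff's theorem, $k^{-1}\log w(x_k)$ converges almost surely, and by stationarity the limit is $0$. Fix $t<\gamma$. For almost every $e_0$, there is then an $M$ such that the event
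\[
    \{h(e_k)\leq M(\gamma/t)^k\text{ for all }k\}
\]
has positive probability. The law of the ray, restricted to this event, defines a nonzero flow of size at most $Mt^{-k}/h(e_0)$ on each edge at distance $k$. Thus $\br(T)\geq\gamma$. Markov's inequality and the Borel--Cantelli lemma give $\limsup_nZ_n^{1/n}\leq\gamma$, and \eqref{eq:br-gr} completes the proof.
\end{proof}

The integer $K$ of Theorem~\ref{thm:moment} is now well defined, and it is almost surely constant. Let $\Pi$ be the conditional expectation, under $\pi$, onto the $\sigma$-field of $P^K$-invariant sets.

\begin{lemma}\label{lem:mean}
Let $1\leq r<\infty$. For every $\phi\in L^r(\pi)$, we have $P^n(\phi-\Pi\phi)\to0$ in $L^r(\pi)$. For $\phi$ in a dense subspace, the convergence is also almost sure. Moreover, $K^{-1}\sum_{j<K}P^j\Pi\phi=\int\phi\,d\pi$.
\end{lemma}

\begin{proof}
Let $\psi$ be bounded, and put $\psi_n=P^n\psi$. For the stationary chain,
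\[
    \sum_n\bE_\pi\bigl(\psi_n(e_1)-\psi_{n+1}(e_0)\bigr)^2
    =\sum_n\bigl(\|\psi_n\|_2^2-\|\psi_{n+1}\|_2^2\bigr)<\infty.
\]
Write $\approx$ between two sequences whose difference tends to $0$. Every transition in $T^{(2)}$ has positive probability, so almost surely
\begin{equation}\label{eq:approx}
    \psi_{n+1}(e)\approx\psi_n(e')\qquad\text{whenever $e'$ is a successor of $e$ in $T^{(2)}$.}
\end{equation}

Let $x$ have degree at least $3$ in $T^{(2)}$. Any two core edges leaving $x$ are successors of a common core edge. So there is a sequence $\Psi_n(x)$ with
\[
    \psi_n(x,y)\approx\Psi_n(x)\approx\psi_{n+1}(y,x)
\]
for every core neighbor $y$ of $x$. If $x'$ is another such vertex, at distance $L$ from $x$, then following the path between them in both directions gives
\[
    \Psi_{n+2L}(x)\approx\Psi_{n+L}(x')\approx\Psi_n(x).
\]
Every directed core edge $e$ points either toward $x$ or away from it, so by \eqref{eq:approx} the sequence $\psi_n(e)$ is asymptotic to a shift of $\Psi_n(x)$. All these sequences therefore have the same group of asymptotic periods. This group contains every $2L$, and so it contains $K$.

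We have shown that $P^n(I-P^K)\psi\to0$ almost surely, and hence in $L^r(\pi)$. By the mean ergodic theorem, the functions $(I-P^K)\psi$ and the range of $\Pi$ span a dense subspace of $L^r(\pi)$. This proves the first two claims. If $P\psi=\psi$, the same argument shows that $\psi$ is constant on the directed edges of $T^{(2)}$, and so is almost surely constant by ergodicity. The last claim follows from the mean ergodic theorem for $P$.
\end{proof}

\section{Reflected paths and the maximal inequality}

In this section we assume that $p>2$. For $k\geq1$, let
\[
    \sigma_k=\frac1{w(x_k)}\sum_{\substack{y\sim x_k\\ y\neq x_{k-1},\,x_{k+1}}}h(x_k,y)
\]
be the relative weight of the side branches of the chain at $x_k$. Rota's theorem \cite{Rota}, applied to a Markov operator with a stationary probability measure, says that $\psi\mapsto\sup_kP^k(P^*)^k|\psi|$ is bounded on $L^r$ for every $r>1$. Hence so is
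\[
    \mathcal M\psi=\sup_kP^k(P^*)^k|\bar\psi|.
\]
The following comparison is a weighted form of the one used by Bufetov \cite{Bufetov}.

\begin{lemma}\label{lem:reflect}
For $\psi\geq0$ and $k\geq1$, we have $\bE_e[\sigma_k\psi(e_{2k-1})]\leq\mathcal M\psi(e)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Pstar}, $P^k(P^*)^k\bar\psi(e)=\bE_e[(P^k\psi)(\bar e_k)]$. Condition on $e_{k-1}=(u,x)$. With all sums taken over core neighbors of $x$, the conditional expectation is
\[
    \sum_{y\neq u}\frac{h(x,y)}{\gamma h(u,x)}
    \sum_{y'\neq y}\frac{h(x,y')}{\gamma h(y,x)}\,P^{k-1}\psi(x,y').
\]
Drop the terms with $y'=u$ and use $\gamma h(y,x)\leq w(x)$. This gives the lower bound
\[
    \sum_{y'\neq u}\frac{h(x,y')}{\gamma h(u,x)}
    \Biggl(\sum_{y\neq u,y'}\frac{h(x,y)}{w(x)}\Biggr)P^{k-1}\psi(x,y'),
\]
which is the conditional expectation of $\sigma_k\psi(e_{2k-1})$.
\end{proof}

Put $\theta=\sqrt\gamma$, and define $\eta>0$ by
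\[
    \gamma+\gamma^{-1}-(\gamma-\gamma^{-1})\eta=\theta+\theta^{-1}.
\]
Call a time $k\geq1$ \emph{thick} if $\sigma_k\geq\eta$, and let $G$ be the first thick time.

\begin{lemma}\label{lem:gap}
There are $c,C>0$ such that $\bP_\pi(G>\ell)\leq C\re^{-c\ell}$ for all $\ell$.
\end{lemma}

\begin{proof}
Write $w_k=w(x_k)$. By \eqref{eq:w},
\[
    w_{k-1}+w_{k+1}=\bigl(\gamma+\gamma^{-1}-(\gamma-\gamma^{-1})\sigma_k\bigr)w_k,
\]
which is at least $(\theta+\theta^{-1})w_k$ when $k$ is not thick. Suppose that $G>2\ell+1$, and set $s_j=w_{\ell+1+j}+w_{\ell+1-j}$. Then
\[
    s_1-\frac{s_0}\theta\geq\Bigl(\theta-\frac1\theta\Bigr)w_{\ell+1},
    \qquad
    s_{j+1}-\frac{s_j}\theta\geq\theta\Bigl(s_j-\frac{s_{j-1}}\theta\Bigr)\quad(1\leq j\leq\ell).
\]
Hence $w_0+w_{2\ell+2}\geq(\theta-\theta^{-1})\theta^\ell w_{\ell+1}$. So either $w_{\ell+1}\leq\theta^{-\ell/2}$, or one of $w_0,w_{2\ell+2}$ is at least a constant times $\theta^{\ell/2}$.

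Each $w_k$ has the law of $w_0$. As a function of $e_0$, we have $w_0=h+\gamma\bar h\in L^p(m)$ and $h\bar h\leq w_0^2$. Therefore
\[
    \pi(w_0\leq\lambda^{-1})\leq C\lambda^{-2},\qquad
    \pi(w_0\geq\lambda)\leq C\lambda^{2-p},
\]
and a union bound finishes the proof.
\end{proof}

This estimate concerns the stationary chain. We need to find thick times near the midpoint of a path from a fixed starting edge, for all lengths at once, and that is itself a maximal inequality. We obtain it by proving a bound with a sublinear dependence on the unknown maximal function.

\begin{proposition}\label{prop:maximal}
For every $1<r\leq2$, there is an almost surely finite function $V\geq1$ on $X_0$ such that
\[
    \int V^{-1}\sup_nP^n|\phi|\,d\pi\leq C\|\phi\|_{L^r(\pi)}
    \qquad\text{for all }\phi\in L^r(\pi).
\]
Consequently, $P^n(\phi-\Pi\phi)\to0$ almost surely for every $\phi\in L^r(\pi)$.
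\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gap}, there is $\delta>0$ such that $\chi(e)=\bE_e[\re^{\delta G}]$ belongs to $L^2(\pi)$. Let $V_n=\max_{k\leq n}P^k\chi$, which is finite and at least $1$. Fix $1<a<r$, put $b=1-1/a$, and let $\phi\geq0$.

Given $n$, let $N=\lfloor n/2\rfloor$. Either $G>N$, or there is a last thick time $k\in[1,N]$. For such a $k$, put $j=n-2k+1$. Then $j\geq1$ and $N-k\geq(j-2)/2$. By Lemma~\ref{lem:reflect} and Markov's inequality,
\[
    \bE_e[\phi(e_n)^a;\ k\text{ is thick}]\leq\eta^{-1}\mathcal M(P^j\phi^a)(e),
    \qquad
    \bP_e(\text{no thick time in }(k,N])\leq\re^{-\delta(N-k)}P^k\chi(e).
\]
Apply H\"older's inequality and sum over $k$. This yields
\begin{equation}\label{eq:self}
    P^n\phi\leq\Phi_\phi\,V_n^{\,b},
\end{equation}
where
\[
    \Phi_\phi(e)=\sum_{j\geq1}\re^{-\delta b(j-2)/2}\bigl(\eta^{-1}\mathcal M(P^j\phi^a)(e)\bigr)^{1/a}
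    +\sum_{i\geq0}\bE_e\bigl[\phi(e_i);\ G>\lfloor i/2\rfloor\bigr].
\]
We have $\|\Phi_\phi\|_1\leq C\|\phi\|_r$. For the first sum, this follows from the boundedness of $\mathcal M$ on $L^{r/a}(\pi)$. For the second, it follows from H\"older's inequality and Lemma~\ref{lem:gap}.

Now take $\phi=\chi$ in \eqref{eq:self}. Since $V_n$ is nondecreasing, we get $V_n\leq\Phi_\chi V_n^{\,b}$. Thus $V=\sup_nV_n$ is at most $\Phi_\chi^{\,a}$, which is almost surely finite. For general $\phi\geq0$, \eqref{eq:self} gives $\sup_nP^n\phi\leq V\Phi_\phi$, and this is the maximal inequality. It shows that the functions for which $P^n(\phi-\Pi\phi)\to0$ almost surely form a closed subspace of $L^r(\pi)$. That subspace is dense by Lemma~\ref{lem:mean}.
\end{proof}

\section{Passing from the $2$-core to the whole tree}\label{sec:final}

We return to the assumption $p\geq2$. The chain weights a path by the value of $h$ at its last edge, whereas $Z_n$ gives every path the same weight, including the paths that end outside $T^{(2)}$. To compare the two, we read each path backward and cut it at time $\tau$.

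Let $|f|\leq1$, and regard $f$ as a function of directed edges by setting $f(x,y)=f(y)$. For $\ell\geq0$, define
\[
    F_\ell(e)=\gamma^{-\ell}\sum_{(e=e_0,\dots,e_\ell)}f(e_\ell)\,
    \one\{\tau(\bar e_\ell,\dots,\bar e_0)=\ell\},
\]
where the sum is over all paths in $T$. On $X_0$, put $\phi_\ell=F_\ell/h$.

\begin{lemma}\label{lem:cut}
For almost every $e\in X_0$ and all sufficiently large $n$,
\begin{equation}\label{eq:cut}
    \gamma^{-n}B^nf(e)=h(e)\sum_{\ell=0}^nP^{n-\ell}\phi_\ell(e).
\end{equation}
Moreover, with $r=20/19$,
\[
    \sum_\ell\|\phi_\ell\|_{L^r(\pi)}<\infty,\qquad
    \sum_\ell\int\phi_\ell\,d\pi=z^{-1}\bE[wf].
\]
\end{lemma}

\begin{proof}
Take $n$ so large that $h(e)\geq(n+1)^{-2}\bar h(e)$. The reversal of every path $(e=e_0,\dots,e_n)$ then has $\tau\leq n$. Sorting the paths by this value gives
\[
    \gamma^{-n}B^nf(e)=\sum_{\ell=0}^n\gamma^{-(n-\ell)}B^{n-\ell}F_\ell(e).
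\]
By the definition of $\tau$,
\begin{equation}\label{eq:support}
    \bar h\leq(\ell+1)^2h\qquad\text{wherever }F_\ell\neq0.
\end{equation}
Every edge beyond $e$ has $\bar h>0$. So only edges of $X_0$ contribute, and \eqref{eq:cut} follows.

Let $\alpha_\ell=\bP_\nu(\tau=\ell)$. Reversing the paths in the definition of $F_\ell$ gives
\[
    z\int\phi_\ell\,d\pi=\int F_\ell\,\bar h\,dm=\bE_\nu[f(\bar e_0);\ \tau=\ell],
    \qquad \|\phi_\ell\|_{L^1(\pi)}\leq z^{-1}\alpha_\ell.
\]
The expectations sum to $\bE_\nu f(\bar e_0)=\bE[wf]$. Next, $|F_\ell|\leq g_\ell$, so \eqref{eq:gn} and \eqref{eq:support} give
\[
    \|\phi_\ell\|_{L^2(\pi)}^2=z^{-1}\int_{X_0}F_\ell^2\,\frac{\bar h}h\,dm\leq C(\ell+1)^2.
\]
Interpolation yields $\|\phi_\ell\|_r\leq C\alpha_\ell^{9/10}(\ell+1)^{1/10}$. Lemma~\ref{lem:entry} implies $\sum_{\ell\geq L}\alpha_\ell\leq CL^{-1/3}$. By H\"older's inequality,
\[
    \sum_{L\leq\ell<2L}\|\phi_\ell\|_r
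    \leq CL^{1/5}\Bigl(\sum_{\ell\geq L}\alpha_\ell\Bigr)^{9/10}\leq CL^{-1/10},
\]
which is summable over $L=1,2,4,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
The assertions about $\br(T)$ and $T^{(2)}$ are in Lemma~\ref{lem:core}. Let $|f|\leq1$. On the range of $\Pi$ we have $P^K=I$, so negative powers of $P$ are defined there, and the series
\[
    \phi_\infty=\sum_{\ell\geq0}P^{-\ell}\Pi\phi_\ell
\]
converges absolutely in $L^r(\pi)$. By Lemmas~\ref{lem:mean} and~\ref{lem:cut},
\begin{equation}\label{eq:limit}
    \sum_{\ell=0}^nP^{n-\ell}\phi_\ell-P^n\phi_\infty\longrightarrow0
\end{equation}
in $L^r(\pi)$. If $p>2$, Proposition~\ref{prop:maximal} gives almost sure convergence term by term, and also shows that $\sum_\ell\sup_nP^n|\phi_\ell|$ is almost surely finite. In that case \eqref{eq:limit} holds almost surely, by dominated convergence in $\ell$.

By \eqref{eq:cut}, along $n\equiv j\pmod K$ we therefore have $\gamma^{-n}B^nf\to hP^j\phi_\infty$ on $X_0$, in measure, and almost everywhere if $p>2$. By Lemmas~\ref{lem:mean} and~\ref{lem:cut}, the average of these $K$ limits is $z^{-1}\bE[wf]\,h$. When $f=1$, put $\psi=\min\{1,1/h\}$ on $X_0$. Then $\gamma^{-n}B^n1\geq hP^n\psi$, so the $j$th limit is at least $hP^j\Pi\psi$. This is almost surely positive, because $\Pi\psi$ is the conditional expectation of a positive function.

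Finally, let $x$ be the vertex of $T^{(2)}$ nearest to $o$, let $i=\dist(o,x)$, and let $y$ be a core neighbor of $x$. The tree attached at $x$ is finite. Hence, for all large $n$,
\[
    A_nf(o)=A_{n-i}f(x)=B^{n-i-1}f(x,y)+B^{n-i}f(y,x).
\]
Almost everywhere convergence on $X_0$ holds almost surely at all core edges simultaneously. So $\gamma^{-n}A_nf(o)$ converges almost surely along each residue class when $p>2$. For $p=2$, the same argument applied to subsequences gives convergence in probability. The sequence is bounded in $L^2$, so it also converges in $L^1$. The limits are positive when $f=1$.

Since $h$ vanishes on edges pointing away from the core, \eqref{eq:w} gives $w(o)=\gamma^{-i}w(x)$. The average of the $K$ limits is therefore
\[
    \gamma^{-i-1}\bigl(h(x,y)+\gamma h(y,x)\bigr)\frac{\bE[wf]}z
    =\frac{w(o)\,\bE[wf]}{\gamma z}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
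The exponent $2$ is optimal. Take the canopy tree with $N_k=4^k/2$ when $k$ is a power of $3$, and $N_k=4^k$ otherwise. A root on level $k$ has $Z_n\leq C2^{n+k}$, and a root on level $0$ has $Z_n\geq c2^n$. Level $k$ has probability of order $4^{-k}$, so \eqref{eq:hyp} holds with $\gamma=2$ for every $p<2$. Nevertheless, the branching number is $1$.

Convergence fails as well. For a root on level $0$, counting the paths that go up $k+i$ steps and then down $k-i$ steps gives
\[
    Z_{2k}=1+\sum_{i=0}^{k-1}\frac{N_{k+i}-N_{k+i-1}}{16^i}.
\]
Thus $Z_{2k}/4^k$ tends to $17/32$ along the powers of $3$, and tends to $1$ when the distance from $k$ to the powers of $3$ tends to infinity. For every modulus, some residue class contains subsequences of both kinds.
\end{remark}

\end{document}
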